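\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\OPT}{OPT}

\title{A Short Proof of the $3/2$-Approximation\\ for the Metric Many-visits Path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Many-visits Path TSP} asks for a cheapest $s$-$t$-walk through $n$ cities that visits each city $v$ exactly $r(v)$ times, where the requests $r(v)$ are written in binary.
B\'erczi, Mnich and Vincze proved that metric instances can be approximated within a factor of $3/2$ in time polynomial in $n$ and $\log r$.

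We give a short, self-contained proof of their theorem.
One transportation problem reduces the task, with no loss in the ratio, to a single-visit instance on $O(n^3)$ cities.
For that instance we give a simpler proof of Zenklusen's $3/2$-approximation, in which no near-minimum cuts are counted or enumerated.
Its key observation is that whenever parity correction is too expensive, the dual solution reveals a new prefix of an optimal path.
This can happen only once per prefix.
\end{abstract}

\section{Introduction}

The metric traveling salesman problem (TSP) asks for a cheapest closed walk through $n$ cities whose distances obey the triangle inequality.
Christofides~\cite{Chr} and Serdyukov~\cite{Ser} obtained the ratio $3/2$ by taking a minimum spanning tree and repairing the parities of its degrees at minimum cost.
In the \textsc{Path TSP} the walk must lead from a given city $s$ to a given city $t$, and the same method achieves only $5/3$~\cite{Hoo}.
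A series of improvements, begun by An, Kleinberg and Shmoys~\cite{AKS}, led to the ratio $3/2+\varepsilon$ of Traub and Vygen~\cite{TV} and then to the ratio $3/2$ of Zenklusen~\cite{Zen}.

In the \textsc{Many-visits Path TSP}, each city $v$ must be visited exactly $r(v)$ times.
The closed version, the \textsc{Many-visits TSP}, goes back to Rothkopf~\cite{Rot}.
These problems model the sequencing of many jobs, or aircraft, of a few types~\cite{Psa}.
Making $r(v)$ copies of each city gives a single-visit instance, but its size can be exponential.

B\'erczi, Mnich and Vincze~\cite{BMV} nevertheless matched Zenklusen's ratio in polynomial time.
They carry his algorithm over to multigraphs and replace its spanning tree by a connected multigraph with degree bounds.
To find this multigraph, they extend the iterative rounding of Kir\'aly, Lau and Singh~\cite{KLS} to generalized polymatroids.
Pillai and Singh~\cite{PS} later gave a simple reduction from the \textsc{Many-visits TSP} to the TSP.
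It needs an algorithm whose guarantee is relative to the Held--Karp relaxation, and Zenklusen's guarantee for paths is not of this kind.

\subsection*{Our results}

An instance consists of a set $V$ of $n$ cities, distinct cities $s,t\in V$, requests $r\colon V\to\mathbb{Z}_{\ge1}$, and symmetric rational costs $c(uv)\ge0$ for all $u,v\in V$, including loops.
The costs are \emph{metric}: $c(uw)\le c(uv)+c(vw)$ for all $u,v,w$, distinct or not.
A solution is a sequence of cities that begins with $s$, ends with $t$, and contains each $v$ exactly $r(v)$ times.
Its cost is the sum of the costs of consecutive pairs.
We write $r(V)=\sum_v r(v)$.
Running times may also depend polynomially on the encoding length of $c$; Remark~\ref{rem:strong} removes this dependence from the number of arithmetic operations.

We give a new proof of the main theorem of~\cite{BMV} and of its corollary for the case $s=t$.

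\begin{theorem}[\cite{BMV}]\label{thm:main}
Given an instance of the metric \textsc{Many-visits Path TSP}, a solution of cost at most $3/2$ times the optimum can be computed in time polynomial in $n$ and $\log r(V)$.
\end{theorem}

\begin{corollary}[\cite{BMV}]\label{cor:tour}
The same holds for the metric \textsc{Many-visits TSP}.
\end{corollary}

The proof has two parts. The first removes the requests.

\begin{theorem}\label{thm:reduction}
Let $\alpha\ge1$.
An $\alpha$-approximate solution to the metric \textsc{Many-visits Path TSP} can be computed in time polynomial in $n$ and $\log r(V)$, with one call to an $\alpha$-approximation algorithm for the metric \textsc{Path TSP} on at most $n^3+n^2+1$ cities.
\end{theorem}

This reduction combines two known ideas.
Kowalik, Li, Nadara, Smulewicz and Wahlstr\"om~\cite{KLNSW} showed, for use in exact algorithms, that some optimal solution lies close to an optimal transportation plan.
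Lemma~\ref{lem:close} is a special case of their result, and we include a short proof.
Their reduced instance may have unequal in- and out-degrees.
We avoid this by setting edges aside in pairs, as Pillai and Singh~\cite{PS} do with a fractional solution.

The second part is the single-visit case.
We prove it from scratch, and this proof is our main contribution.

\begin{theorem}[\cite{Zen}]\label{thm:path}
The metric \textsc{Path TSP} has a polynomial-time $3/2$-approximation algorithm.
\end{theorem}

Zenklusen solves the Held--Karp relaxation, enumerates the $s$-$t$-cuts of value below $3$, and bounds their number by Karger's theorem~\cite{Kar}.
He then runs a dynamic program over these cuts.
We keep a stripped-down form of the dynamic program, which is due to Traub and Vygen~\cite{TV} and Zenklusen~\cite{Zen}, and we keep his idea of averaging two vectors to pay for parity correction.
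We drop the other steps.
Our family of cuts starts empty, and each round adds to it the cuts in the dual of the parity correction problem.
Every round that fails adds a new prefix of a fixed optimal path, so one of the first $n$ rounds succeeds.
Traub, Vygen and Zenklusen~\cite{TVZ} also feed cuts from the dual of a join problem to a dynamic program, in a reduction that loses $\varepsilon$ in the ratio.
We have not seen the argument by counting prefixes elsewhere.

Besides textbook facts on Euler trails, spanning trees, flows and linear programming, the proof of Theorem~\ref{thm:main} relies only on the Edmonds--Johnson theorem, which is stated below.

\section{Preliminaries}

\paragraph{Basic notation.}
For $C\subseteq V$, let $\delta(C)$ be the set of edges with exactly one end in $C$.
The set $C$ \emph{separates} $u$ and $v$ if one of them lies in $C$ and the other does not.
It is an \emph{$s$-$t$-cut} if $s\in C$ and $t\notin C$.
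For a vector $x$ indexed by edges, let $x(F)=\sum_{e\in F}x(e)$ and $c(x)=\sum_e c(e)x(e)$.
We identify a multigraph on $V$ with its vector of edge multiplicities.
A loop adds $2$ to the degree of its vertex, and $\odd(X)$ is the set of vertices of odd degree in $X$.
The bracket $[\,\cdot\,]$ equals $1$ if the condition inside it holds, and $0$ otherwise.

\paragraph{Many-visits Path TSP.}
By Euler's theorem, the edge multisets of solutions are exactly the connected multigraphs $X$ on $V$ with
\begin{equation}\label{eq:deg}
  \deg_X(v)=2r(v)-[v=s]-[v=t]\qquad\text{for all }v\in V.
\end{equation}
As in~\cite{BMV}, solutions are given in this compact form.
The optimal cost of the instance under discussion is denoted by $\OPT$.

A \emph{transport} is a vector $x\in\mathbb{Z}_{\ge0}^{V\times V}$ with
\[
  \sum_{w\in V}x(v,w)=r(v)-[v=t]
  \quad\text{and}\quad
  \sum_{w\in V}x(w,v)=r(v)-[v=s]
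  \qquad\text{for all }v\in V.
\]
For any $x\in\mathbb{Z}_{\ge0}^{V\times V}$, let $G_x$ be the multigraph that receives $x(u,v)$ copies of the edge $uv$ from each ordered pair $(u,v)$.
The cost $c(x)=\sum_{(u,v)}c(uv)x(u,v)$ is the cost of $G_x$.
If $x$ is a transport, then $G_x$ satisfies~\eqref{eq:deg} but need not be connected.
Every solution equals $G_x$ for some transport $x$: orient its edges along the walk.
Finding a cheapest transport is a minimum cost flow problem, so it takes strongly polynomial time~\cite{Orl}.

\paragraph{Joins.}
Let $Q\subseteq V$ have even size.
A \emph{$Q$-join} is an edge set $J$ with $\odd(J)=Q$, and a \emph{$Q$-cut} is a set $C\subseteq V$ with $|C\cap Q|$ odd.

\begin{theorem}[Edmonds and Johnson~\cite{EJ}]\label{thm:EJ}
Given a complete graph on $n$ vertices with costs $c\ge0$ and a vertex set $Q$ of even size, one can compute in polynomial time a $Q$-join $J$, a family $\D$ of at most $n^2$ $Q$-cuts, and weights $w_C\ge0$ for $C\in\D$, such that
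\[
  \sum_{C\in\D}w_C=c(J)
  \qquad\text{and}\qquad
  \sum_{C\in\D:\ e\in\delta(C)}w_C\le c(e)\quad\text{for every edge }e.
\]
\end{theorem}

Here $J$ is a cheapest $Q$-join, and $w$ is a basic optimal dual solution of the linear program $\min\{c(x): x\ge0,\ x(\delta(C))\ge1\text{ for all $Q$-cuts }C\}$.
See~\cite[Chapter~29]{Sch} for the min-max relation, and~\cite{PR} with~\cite[Section~6.5]{GLS} for computing $w$.
Complementing a $Q$-cut gives a $Q$-cut with the same edges, so we always take $s\in C$ for all $C\in\D$.

\section{A \texorpdfstring{$3/2$}{3/2}-Approximation for the Metric Many-visits Path TSP}

In this section we prove Theorem~\ref{thm:reduction} and derive the main theorem from it.
A cheapest transport determines almost all edges of some optimal solution, in the following sense.

\begin{lemma}[\cite{KLNSW}]\label{lem:close}
Let $z$ be a cheapest transport.
There is a transport $x$ such that $G_x$ is an optimal solution and $|x(a)-z(a)|\le n-1$ for all $a\in V\times V$.
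\end{lemma}

\begin{proof}
Among the transports whose multigraph is an optimal solution, choose $x$ to minimize $\|z-x\|_1$.
Fix a set $F$ of $n-1$ pairs in the support of $x$ that form a spanning tree of $G_x$.

Both $x$ and $z$ are flows in a complete bipartite graph, with the same supplies and demands.
Decomposing their difference into cycles gives $z-x=g_1+\dots+g_m$.
Here each $g_j$ is a nonzero $\{0,\pm1\}$-vector with zero row and column sums, whose nonzero entries agree in sign with the corresponding entries of $z-x$.
Thus $z-g_j$ and $x+g_j$ lie coordinatewise between $x$ and $z$, and both are transports.

Since $z$ is cheapest, $c(g_j)\le0$.
Hence $x+g_j$ costs no more than $x$ and is closer to $z$, so its multigraph is disconnected by the choice of $x$.
Therefore some $a\in F$ has $x(a)=1$ and $g_j(a)=-1$.
No pair $a$ plays this role for two indices $j$, because the entries $g_1(a),\dots,g_m(a)$ are then nonpositive and sum to $z(a)-1\ge-1$.
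It follows that $m\le|F|=n-1$, which proves the lemma.
\end{proof}

Algorithm~\ref{alg:reduce} sets aside most edges of $z$ as round trips between two cities, and makes copies of the cities only for the visits that remain.

\begin{algorithm}[ht]
\caption{Reducing the \textsc{Many-visits Path TSP} to the \textsc{Path TSP}.}\label{alg:reduce}
\begin{algorithmic}[1]
\State Compute a cheapest transport $z$, and let $h(a):=\max\{0,\lfloor (z(a)-n)/2\rfloor\}$ for $a\in V\times V$.
\State Let $H:=G_{2h}$, and let $r'(v):=r(v)-\deg_H(v)/2$ for $v\in V$.
\State Make $r'(v)$ copies of each city $v$. An edge between a copy of $u$ and a copy of $v$ costs $c(uv)$.
\State Compute an $\alpha$-approximate Hamiltonian path from a fixed copy of $s$ to a fixed copy of $t$.
\State Identify the copies of each city, turning this path into a multigraph $X'$ on $V$.
\State \Return $X'+H$.
\end{algorithmic}
\end{algorithm}

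\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $x$ from Lemma~\ref{lem:close}.
If $h(a)>0$, then $2h(a)\le z(a)-n<x(a)$.
So $x-2h$ is nonnegative and has the same support as $x$.
The multigraph $X:=G_{x-2h}$ is therefore connected, and it satisfies~\eqref{eq:deg} with $r'$ in place of $r$.
The values $r'(v)$ are integers because all degrees in $H$ are even, and they are positive because $X$ has no isolated vertex.
Thus $X$ is a solution for the requests $r'$, of cost $\OPT-c(H)$.
All transports have the same sum of entries, so counting the edges of $X$ gives
\[
  r'(V)-1=\sum_a\bigl(x(a)-2h(a)\bigr)=\sum_a\bigl(z(a)-2h(a)\bigr)\le n^2(n+1).
\]
This bounds the number of copies.

The costs on the copies are metric, since the triangle inequality for $c$ includes triples with repeated cities.
Identifying copies maps the Hamiltonian paths between the two fixed copies onto the solutions for $r'$, and it preserves cost.
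Hence $X'$ is a solution for $r'$ with $c(X')\le\alpha\,c(X)$.
The multigraph $X'+H$ is connected and satisfies~\eqref{eq:deg}, and
\[
  c(X'+H)\le\alpha\bigl(\OPT-c(H)\bigr)+c(H)\le\alpha\OPT.
\]
Apart from the call in Step~4, all steps take time polynomial in $n$ and $\log r(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} to the algorithm of Theorem~\ref{thm:path}, which is proved in Section~\ref{sec:path}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tour}]
As in~\cite{BMV}, choose any city $s$ and add a copy $t$ of it, with $r(t)=1$, $c(tt)=c(ss)$, and $c(tv)=c(sv)$ for all $v\in V$.
The costs remain metric.
Start a closed walk at $s$ and rename its final return to $s$ as $t$.
This gives a cost-preserving correspondence with the solutions of the path instance, to which Theorem~\ref{thm:main} applies.
\end{proof}

\section{A \texorpdfstring{$3/2$}{3/2}-Approximation for the Metric Path TSP}\label{sec:path}

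We now consider a single-visit instance on $n$ cities, and we ignore loops.
For the analysis, fix an optimal Hamiltonian $s$-$t$-path $P$.
Its \emph{prefixes} are the $n-1$ sets formed by its first $i$ vertices, for $1\le i<n$.
The path $P$ crosses every $s$-$t$-cut an odd number of times, and it crosses only its prefixes exactly once.

For a spanning tree $T$, let $Q_T:=\odd(T)\mathbin{\triangle}\{s,t\}$.
If $J$ is a $Q_T$-join, then $T+J$ has an Euler trail from $s$ to $t$.
Keeping the last occurrence of $t$ and the first occurrence of every other city shortcuts this trail to a Hamiltonian $s$-$t$-path of cost at most $c(T)+c(J)$.
So it suffices to find $T$ and $J$ with $c(T)\le\OPT$ and $c(J)\le\OPT/2$.
The trees come from the following lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:tree}
Let $\B$ be a family of $s$-$t$-cuts.
In time polynomial in $|\B|$ and the input size, one can compute a spanning tree $T$ and a vector $y\ge0$ with $c(T)\le\OPT$ and $c(y)\le\OPT$, such that every $Q_T$-cut $C$ containing $s$ satisfies
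\begin{enumerate}
\item[\textup{(a)}] $y(\delta(C))\ge1$;
\item[\textup{(b)}] $y(\delta(C))\ge2$ if $t\in C$;
\item[\textup{(c)}] $y(\delta(C))\ge3$ if $C\in\B$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{A $3/2$-approximation for the metric \textsc{Path TSP}.}\label{alg:path}
\begin{algorithmic}[1]
\State $\B:=\emptyset$.
\For{$n$ rounds}
  \State Compute a spanning tree $T$ for $\B$ by Lemma~\ref{lem:tree}.
  \State Compute a $Q_T$-join $J$ and a family $\D$ of $Q_T$-cuts by Theorem~\ref{thm:EJ}.
  \State Shortcut $T+J$ to a Hamiltonian $s$-$t$-path.
  \State Add all $s$-$t$-cuts in $\D$ to $\B$.
\EndFor
\State \Return the cheapest path found.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Throughout Algorithm~\ref{alg:path} we have $|\B|\le n^3$, so it runs in polynomial time.
As $P$ has only $n-1$ prefixes, there is a round in which no new prefix enters $\B$.
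Consider such a round, and let $y$ and $w$ be given by Lemma~\ref{lem:tree} and Theorem~\ref{thm:EJ}.
We claim that
\[
  |P\cap\delta(C)|+y(\delta(C))\ge4\qquad\text{for every }C\in\D.
\]
Recall that $s\in C$. Also $C\ne V$, because $|Q_T|$ is even. There are three cases.
\begin{itemize}
\item If $t\in C$, then $P$ crosses $C$ at least twice, and (b) gives a sum of at least $2+2$.
\item If $t\notin C$ and $C$ is not a prefix, then $P$ crosses $C$ at least three times, and (a) gives a sum of at least $3+1$.
\item If $C$ is a prefix, then it was in $\B$ at the start of the round, and (c) gives a sum of at least $1+3$.
\end{itemize}
Multiplying by $w_C$ and summing over $\D$, we obtain from Theorem~\ref{thm:EJ} that
\[
  4\,c(J)=4\sum_{C\in\D}w_C
  \le\sum_{C\in\D}w_C\Bigl(|P\cap\delta(C)|+y(\delta(C))\Bigr)
  \le c(P)+c(y)\le2\OPT.
\]
The path found in this round therefore costs at most $c(T)+c(J)\le\frac32\OPT$.
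\end{proof}

\subsubsection*{The dynamic program}

It remains to prove Lemma~\ref{lem:tree}.
A \emph{block} is a tuple $\beta=(A,B,u,v)$, where $A\subsetneq B$ are members of $\B\cup\{\emptyset,V\}$ and $u,v$ are vertices of $W:=B\setminus A$, possibly equal.
Let $T_\beta$ be a minimum spanning tree on $W$.
Let $y_\beta$ be a cheapest nonnegative vector, supported on the edges inside $W$, such that for all $\emptyset\ne S\subsetneq W$,
\begin{equation}\label{eq:lp}
  y_\beta(\delta(S))\ge
  \begin{cases}
    3 & \text{if $u\in S$, $v\notin S$ and $A\cup S\in\B$,}\\
    1 & \text{for all other $S$ that separate $u$ and $v$,}\\
    2 & \text{if $S$ does not separate $u$ and $v$.}
  \end{cases}
\end{equation}
This linear program is feasible and can be solved in polynomial time by separation~\cite{GLS}.
Indeed, there are at most $|\B|$ constraints of the first kind.
Once these hold, the others say that all cuts of $W$ have value at least $2$ after one unit is added on $uv$, which is a minimum cut computation.
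The \emph{length} of the block is $\ell(\beta):=\max\{c(T_\beta),c(y_\beta)\}$.

A \emph{chain} is a sequence of blocks $\beta_i=(B_{i-1},B_i,u_i,v_i)$, for $i=1,\dots,k$, with $B_0=\emptyset$, $B_k=V$, $u_1=s$ and $v_k=t$.
The sets $W_i:=B_i\setminus B_{i-1}$ partition $V$.
The \emph{links} of the chain are the edges in $L:=\{v_iu_{i+1}:1\le i<k\}$, and its \emph{length} is $c(L)+\sum_i\ell(\beta_i)$.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
There are at most $(|\B|+2)^2n^2$ blocks, and chains are paths in an acyclic digraph whose nodes are the blocks.
So we can find a shortest chain in polynomial time.
For this chain, put
\[
  T:=L+\sum_{i=1}^k T_{\beta_i}
  \qquad\text{and}\qquad
  y:=L+\sum_{i=1}^k y_{\beta_i}.
\]
Then $T$ is a spanning tree, and both $c(T)$ and $c(y)$ are at most the length of the chain.

\medskip\noindent\textbf{Cost.}
We show that some chain has length at most $\OPT$.
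Break $P$ after each of its prefixes that belongs to $\B$.
The resulting subpaths define a chain whose links are the removed edges.
Let $R$ be one of the subpaths, and let $\beta=(A,B,u,v)$ be its block, so that $R$ runs from $u$ to $v$ and spans $W=B\setminus A$.
Clearly $c(T_\beta)\le c(R)$.

The path $R$ also satisfies~\eqref{eq:lp}.
It crosses every $\emptyset\ne S\subsetneq W$, and it does so an odd number of times exactly when $S$ separates $u$ and $v$.
If $u\in S$ and $R$ crosses $S$ only once, then $A\cup S$ is a prefix of $P$ strictly between $A$ and $B$.
We did not break $P$ there, so $A\cup S\notin\B$.
Hence $c(y_\beta)\le c(R)$, and so $\ell(\beta)\le c(R)$.
Summing over the subpaths shows that this chain has length at most $c(P)=\OPT$.

\medskip\noindent\textbf{Cuts.}
Return to the shortest chain, and let $C$ be a $Q_T$-cut containing $s$.
Call $W_i$ \emph{split} if it meets both $C$ and $V\setminus C$.
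We have $Q_T=\odd(T+st)$, and exactly two edges of $T+st$ leave $W_i$ (none if $k=1$).
So every $W_i$ contains an even number of vertices of $Q_T$.
As $|C\cap Q_T|$ is odd, at least one $W_i$ is split.

In the sequence $u_1,v_1,u_2,v_2,\dots,u_k,v_k$, call a consecutive pair a \emph{switch} if $C$ separates it.
Let $p$ be the number of switches, and let $q$ be the number of split sets $W_i$ for which $(u_i,v_i)$ is not a switch.
Since some $W_i$ is split, $p+q\ge1$.
A switch $(v_i,u_{i+1})$ contributes $1$ to $y(\delta(C))$ through its link.
By~\eqref{eq:lp} with $S=C\cap W_i$, a switch $(u_i,v_i)$ contributes at least $1$ through $y_{\beta_i}$, and each set counted by $q$ contributes at least $2$.
These contributions come from disjoint sets of edges, so
\[
  y(\delta(C))\ge p+2q\ge1.
\]
This proves (a).
The sequence runs from $s$ to $t$, so $p$ is even if $t\in C$, and (b) follows.

If $C\in\B$, then $p$ is odd, and (c) follows unless $p=1$ and $q=0$.
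In that case exactly one set $W_i$ is split, and $(u_i,v_i)$ is the only switch.
Thus $W_1,\dots,W_{i-1}$ lie inside $C$, and $W_{i+1},\dots,W_k$ lie outside it.
The set $S=C\cap W_i$ then satisfies $u_i\in S$, $v_i\notin S$ and $B_{i-1}\cup S=C\in\B$.
The first case of~\eqref{eq:lp} gives $y(\delta(C))\ge y_{\beta_i}(\delta(S))\ge3$.
\end{proof}

\begin{remark}\label{rem:strong}
The number of arithmetic operations can be made independent of the costs.
Given $c\in\mathbb{Q}^m$ and an integer $M\ge1$, the algorithm of Frank and Tardos~\cite{FT} computes an integer vector $\bar c$ such that $\bar c\cdot b$ and $c\cdot b$ have the same sign for all integer vectors $b$ with $\|b\|_1<M$.
The encoding length of $\bar c$ and the number of operations are polynomial in $m$ and $\log M$.
Apply this to the single-visit instance, with $M$ equal to five times its number of cities.
Nonnegativity, the triangle inequalities, and the inequalities $2c(P')\le3c(P)$ for Hamiltonian paths $P,P'$ are all sign conditions of this form.
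So we may run Algorithm~\ref{alg:path} on $\bar c$ instead of $c$.
The transport in Algorithm~\ref{alg:reduce} is already found in strongly polynomial time.
\end{remark}

\section{Discussion}

We have proved the theorem of B\'erczi, Mnich and Vincze without generalized polymatroids, iterative rounding or the enumeration of near-minimum cuts.
Their results on degree-bounded polymatroid elements are of independent interest, and we do not reprove them.

Theorem~\ref{thm:reduction} accepts any algorithm for the metric \textsc{Path TSP}.
The results of Karlin, Klein and Oveis Gharan~\cite{KKO} and of Traub, Vygen and Zenklusen~\cite{TVZ} give such an algorithm with ratio $3/2-\varepsilon_0$, for an absolute constant $\varepsilon_0>0$.
At the price of these much deeper results, the same ratio therefore holds for the metric \textsc{Many-visits Path TSP}.

The prefix argument compares the output with an optimal path, so it gives no bound on the integrality gap of the Held--Karp relaxation.
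It would also be interesting to replace the linear programs~\eqref{eq:lp} by a combinatorial subroutine.

\end{document}
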